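\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Similarities, absolute values and the Green-Lazarsfeld set.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

This paper gives a short proof of T.~Delzant's description [De1] of the
Green-Lazarsfeld set of a K\"ahler group. The proof is the same in all
characteristics, and its only analytic ingredient is a linear elliptic
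equation.

Let $\Gamma$ be a finitely presented group and $K$ a field. A character
$\chi:\Gamma\to K^*$ is \emph{exceptional} if $H^1(\Gamma,\chi)\neq0$. These
characters form the \emph{Green-Lazarsfeld set} $E^1(\Gamma,K)$.

Suppose that $\Gamma$ is the fundamental group of a compact K\"ahler manifold
$X$. Over $\C$, the structure of this set was found by M.~Green and
R.~Lazarsfeld [GL], A.~Beauville [Be], C.~Simpson [Si2] and F.~Campana [Ca];
see also [PR]. Delzant reached positive characteristic by studying the
absolute values of an exceptional character. At an archimedean place he quotes
Beauville's theorem. At a non-archimedean place he lets $\Gamma$ act on a
Bruhat-Tits tree, obtains an exceptional class in the sense of Bieri, Neumann
and Strebel, and quotes either Simpson's Lefschetz theorem for $1$-forms [Si3]
or the Gromov-Schoen theory of harmonic maps to trees [GS]. The work of
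T.~Napier and M.~Ramachandran on ends of K\"ahler manifolds [NR] can serve the
same purpose. The book [Py] is a general account of these methods, and [De2],
[LS], [Li] are later developments. Every proof in positive characteristic that
we know of depends on one of these fibration theorems.

We use none of them, nor Beauville's theorem. A field with an absolute value,
archimedean or not, embeds in a Hilbert space so that its affine maps extend to
similarities. Both kinds of places thus give an action of $\Gamma$ by
similarities, and the projection theorem gives an equivariant map $u$ on the
universal cover $\tX$, harmonic for a suitable weight. The ratios of the
similarities define a holomorphic function $f$ on $\tX$. An integration by
parts shows that $u$ is a function of $f$ near the regular points of $f$. By
analytic continuation this stays true along every component of a fiber which
contains a regular point, so no study of the singularities of $f$ is needed. If
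all components contain one, we can differentiate $u$ with respect to $f$, and
we find that $\Gamma$ has a fixed point. Otherwise some component has compact
image in $X$, and $X$ fibers.

\paragraph{Theorem.}
\emph{Let $X$ be a compact connected K\"ahler manifold, $\Gamma=\pi_1(X)$, and
let $F_i:X\to\Sigma_i$ be its finitely many fibrations over hyperbolic
$2$-orbifolds. For any field $K$, of characteristic $p\geq0$, there is a finite
set $T$ of torsion characters such that
\[
E^1(\Gamma,K)=T\cup\bigcup_i F_i^*E^1(\orb(\Sigma_i),K).
\]
If $p>0$, then $T\subset E^1(\Gamma,\bar{\mathbb F}_p)$, where
$\bar{\mathbb F}_p$ is the algebraic closure of $\mathbb F_p$ in $K$.}

\paragraph{Remarks.}
a) This is the main theorem of [De1], as stated in the introduction of that
paper, where $K=\C$ if $p=0$. With Proposition~\ref{orbifold} it shows that
$E^1(\Gamma,K)$ is a finite union of torsion translates of subtori.

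b) We take for granted only textbook material: the Hodge decomposition of
$H^1(X,\C)$, the Albanese map, Stein factorization, the pointwise Hodge-Riemann
relations, smoothness and analyticity of solutions of scalar linear elliptic
equations, and Kronecker's theorem on roots of unity.

c) Several ideas are borrowed. The reduction to finitely many generic
characters, followed by Kronecker's theorem, is that of [De1], which draws on
[BG]. That ultrametric spaces embed in Hilbert spaces is due to A.~Timan and
I.~Vestfrid [TV]. Our integration by parts is a weighted form of the
Siu-Sampson formula [Siu], [Sa]; for actions on $\C$ its conclusion also follows
from the K\"ahler identities for Higgs bundles [Si1]. The role of compact
components of fibers and of a quotient of the Albanese torus comes from [Si3].
Harmonic maps of rank two are factored through curves in [CT] and, for the
infinite dimensional hyperbolic space, by Delzant and Py [DP]. Groups of
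similarities are the groups of isometries of that space which fix a point at
infinity, a case excluded from [DP, Theorem~1]. What we have not met elsewhere
is the use of similarities at the non-archimedean places, and the proof of
Theorem~\ref{fibration}.

\medskip
Paragraph 2 constructs the action on a Hilbert space, and paragraph 3 the
generic characters. The K\"ahler hypothesis enters in paragraph 4, where the
theorem is proved.

\section{From an affine action on a line to an action on a Hilbert space.}

\subsection{Affine actions and similarities.}

Let $G$ be a group, $k$ a field and $\chi:G\to k^*$ a character. The formula
$\gamma x=\chi(\gamma)x+\theta(\gamma)$ defines an action on $k$ exactly when
$\theta$ is a cocycle, and this action has a fixed point exactly when $\theta$
is a coboundary. So $\chi$ is exceptional if and only if it is the linear part
of an affine action without a global fixed point. In particular, exceptional
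characters pull back to exceptional characters under surjective homomorphisms.

\begin{definition}
Let $H$ be a separable real Hilbert space. An action of $G$ on $H$ is \emph{by
similarities} if each $\gamma$ acts by an affine bijection whose linear part
$L_\gamma$ multiplies norms by a constant $\lambda(\gamma)>0$. The homomorphism
$\lambda$ is the \emph{ratio} of the action.
\end{definition}

If $\lambda\neq1$, some $\gamma_0\in G$ has $\lambda(\gamma_0)<1$. It is a
contraction, so it has a unique fixed point $v_0\in H$.

\begin{lemma}\label{contraction}
If a normal subgroup $N$ of $G$ fixes a point of $H$, it fixes every point of
the orbit $Gv_0$. If moreover $G/N$ is abelian, then $G$ fixes $v_0$.
\end{lemma}

\begin{proof}
The fixed set $H^N$ is closed and $G$-invariant. It therefore contains
$v_0=\lim_j\gamma_0^jv$, where $v\in H^N$, and the orbit of $v_0$. If $G/N$ is
abelian, each $\gamma$ commutes with $\gamma_0$ on $H^N$. Then $\gamma v_0$ is
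fixed by $\gamma_0$, so it equals $v_0$.
\end{proof}

\subsection{Absolute values and Hilbert spaces.}

In this paragraph $k$ is a finitely generated field. An absolute value on $k$
is always either ultrametric or induced by an embedding in $\C$. The first
lemma is classical; compare [Ti].

\begin{lemma}\label{kronecker}
If $a\in k^*$ is not a root of unity, then $|a|\neq1$ for some absolute value
on $k$.
\end{lemma}

\begin{proof}
Let $k_0$ be the prime field. Ultrametric absolute values and complex
embeddings extend from $k_0(a)$ to $k$, so we may assume $k=k_0(a)$. If $a$ is
transcendental, take the $a$-adic absolute value. If not, $k$ is a number field.
Then either $a$ is not an algebraic integer and $|a|>1$ at a finite place, or,
by Kronecker's theorem, some conjugate of $a$ is off the unit circle.
\end{proof}

\begin{lemma}\label{embedding}
Given an absolute value on $k$, there is a separable Hilbert space $H\supset k$
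such that the action of the affine group of $k$ extends to an action on $H$ by
similarities, the map $x\mapsto ax+b$ having ratio $|a|$.
\end{lemma}

\begin{proof}
In the archimedean case take $H=\C$. In the ultrametric case, the closed balls
of radius $r>0$ form a partition $\mathcal B_r$ of $k$. For a finitely supported
real measure $\mu$ on $k$ of total mass zero, set
\[
\|\mu\|^2=\int_0^\infty\sum_{B\in\mathcal B_r}\mu(B)^2\;r\,dr .
\]
The sum is bounded, vanishes for large $r$, and equals $\sum_x\mu(\{x\})^2$ for
small $r$. So this is a positive definite quadratic form. The map
$x\mapsto ax+b$ carries $\mathcal B_r$ to $\mathcal B_{|a|r}$, hence multiplies
$\|\mu\|$ by $|a|$. Let $H$ be the completion of the affine space of finitely
supported real measures of mass one, with origin $\delta_0$, and embed $k$ by
$x\mapsto\delta_x$. As $k$ is countable, $H$ is separable.
\end{proof}

\begin{proposition}\label{link}
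Let $\rho$ be an affine action of $G$ on $k$ without a global fixed point, whose
linear part $\chi$ has $|\chi|\neq1$. The extended action on $H$ has no global
fixed point, and any normal subgroup of $G$ which fixes a point of $H$ is
contained in $\ker\rho$.
\end{proposition}

\begin{proof}
Choose $\gamma_0$ with $|\chi(\gamma_0)|<1$. It fixes a point of $k$, which must
be $v_0$. The orbit $Gv_0\subset k$ has at least two points. By
Lemma~\ref{contraction}, a normal subgroup with a fixed point in $H$ fixes them
both, so it acts trivially on $k$. The group $G$ itself does not.
\end{proof}

\section{Generic characters.}

Let $G$ be a group with $r\geq1$ generators and $s$ relations. A character
$\chi:G\to K^*$ extends to a ring homomorphism $\Z[G_{\mathrm{ab}}]\to K$, still
denoted by $\chi$.

\begin{lemma}\label{ideal}
There is an ideal $I(G)\subset\Z[G_{\mathrm{ab}}]$ such that, over any field,
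$\chi$ is exceptional if and only if $\chi(I(G))=0$.
\end{lemma}

\begin{proof}
A cocycle is given by its values on the generators, subject to one linear
equation for each relation. Thus $H^1(G,\chi)$ is the cohomology of a complex
$K\to K^r\to K^s$ whose maps are $\chi(A)$ and $\chi(B)$, for two fixed matrices
$A,B$ over $\Z[G_{\mathrm{ab}}]$. It is nonzero exactly when the sum of their
ranks is less than $r$. Take for $I(G)$ the ideal of $r\times r$ minors of the
block diagonal matrix $A\oplus B$.
\end{proof}

In particular exceptional characters \emph{specialize}: if $R$ is a domain, if
$\xi:G\to R^*$ is exceptional over the fraction field of $R$, and if
$\varphi:R\to K$ is a ring homomorphism, then $\varphi\circ\xi\in E^1(G,K)$.

\begin{proposition}\label{generic}
Let $k_0$ be a prime field. There are finitely many domains $R_\nu$, with
finitely generated fraction fields $k_\nu$, and characters
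$\xi_\nu:G\to R_\nu^*$, exceptional over $k_\nu$, with the following property.
For any field $K\supset k_0$, each $\chi\in E^1(G,K)$ equals
$\varphi\circ\xi_\nu$ for some $\nu$ and some ring homomorphism
$\varphi:R_\nu\to K$.
\end{proposition}

\begin{proof}
The noetherian ring $k_0[G_{\mathrm{ab}}]$ has finitely many primes
$\mathfrak p_\nu$ which are minimal over the image of $I(G)$. Let
$R_\nu=k_0[G_{\mathrm{ab}}]/\mathfrak p_\nu$, with its tautological character
$\xi_\nu$; this is exceptional by Lemma~\ref{ideal}. If $\chi$ is exceptional,
the kernel of $\chi:k_0[G_{\mathrm{ab}}]\to K$ is a prime containing the image
of $I(G)$, so it contains some $\mathfrak p_\nu$.
\end{proof}

\section{Fundamental groups of K\"ahler manifolds.}

From now on $X$ is a compact connected manifold of complex dimension $n$ with
K\"ahler form $\kappa$, and $\Gamma=\pi_1(X)$ acts on the universal cover $\tX$.

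\subsection{Fibrations.}

\begin{definition}
A \emph{fibration} is a holomorphic map $F$, with connected fibers, from $X$
onto a compact Riemann surface $S$. For $q\in S$, let $m_q$ be the greatest
common divisor of the multiplicities of the components of $F^{-1}(q)$. The base
orbifold $\Sigma$ is $S$ marked with these integers. Its group $\orb(\Sigma)$ is
the quotient of $\pi_1(S\setminus\{q:m_q>1\})$ by the relations $c_q^{m_q}=1$,
where $c_q$ is a small loop around $q$. It is \emph{hyperbolic} if
$\chi(S)-\sum_q(1-1/m_q)<0$. Fibrations with the same fibers are identified.
\end{definition}

One may also allow markings by divisors of the $m_q$. This adds finitely many
quotients of each $\orb(\Sigma)$ and does not change the union in the theorem.

The three facts in this paragraph are known; we prove them for completeness.
For the first, see [CKO].

\begin{lemma}\label{pi1}
A fibration induces a surjection $F_*:\Gamma\to\orb(\Sigma)$, whose kernel $N$
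is the image of the fundamental group of a smooth fiber $Y$.
\end{lemma}

\begin{proof}
Over the set $S^\circ$ of regular values, $F$ is a fiber bundle
$X^\circ\to S^\circ$, so $\pi_1(Y)\to\pi_1(X^\circ)\to\pi_1(S^\circ)\to1$ is
exact. The group $\Gamma$ is the quotient of $\pi_1(X^\circ)$ by the meridians
of the components of the singular fibers. The meridian of a component of
multiplicity $d$ over $q$ maps to a conjugate of $c_q^d$. So the image $N$ of
$\pi_1(Y)$ is normal, and $\Gamma/N$ is the quotient of $\pi_1(S^\circ)$ by all
these powers, which is $\orb(\Sigma)$.
\end{proof}

The next statement is [De1, Theorem 2 of the published version]. We need it only
to know that the union in the theorem is finite.

\begin{proposition}\label{finite}
There are finitely many fibrations of $X$ over hyperbolic orbifolds.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. Such a fibration $F$ lifts to a holomorphic map from
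$\tX$ to the unit disk, and the Poincar\'e area form pulls back to a closed form
$\eta_F\geq0$ on $X$. The Schwarz lemma, applied in finitely many coordinate
balls, bounds $\eta_F$ independently of $F$. The area of a compact hyperbolic
$2$-orbifold is at least $\pi/21$. Hence the integral class
$F^*[\mathrm{pt}]=[\eta_F]/\mathrm{area}(\Sigma)\in H^2(X,\R)$ is bounded, and
takes finitely many values. Suppose $F$ and $F'$ give the same class, and let
$Y$ be a smooth fiber of $F$. Then $\int_Y\eta_{F'}\wedge\kappa^{n-2}$ is a
multiple of $\int_Y\eta_F\wedge\kappa^{n-2}=0$, so $F'$ is constant on $Y$. By
symmetry the two fibrations coincide.
\end{proof}

\begin{lemma}\label{critical}
Let $\alpha\neq0$ be a holomorphic $1$-form on $X$, and $f:\tX\to\C$ a primitive
of it. Suppose that a connected component $C$ of some fiber $f^{-1}(c)$ consists
of critical points of $f$. Then $\alpha=F^*\beta$ for a fibration $F:X\to S$ and
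a holomorphic $1$-form $\beta$ on $S$.
\end{lemma}

\begin{proof}
The function $f$ is locally constant on the analytic set $\{df=0\}$, so $C$ is a
connected component of this set. Let $\Lambda\subset\Gamma$ be its stabilizer.
Then $C/\Lambda$ is a component of the zero set of $\alpha$, hence is compact.
For $\gamma\in\Lambda$ the constant $f\circ\gamma-f$ vanishes on $C$, so $f$
descends to $X'=\tX/\Lambda$. The compact set $C/\Lambda$ is open in its fiber,
so it has a relatively compact open neighborhood $V\subset X'$ with
$c\notin f(\partial V)$. For a small disk $D$ around $c$, the map
$f:V\cap f^{-1}(D)\to D$ is proper and open. Let $Y$ be a connected component of
one of its nonempty regular fibers.

The manifold $Y$ is compact K\"ahler, and $\alpha$ pulls back to zero on it. Let
the subtorus $B\subset\Alb(X)$ be the image of $\Alb(Y)$, and consider
$\psi:X\to\Alb(X)/B$. The invariant form on $\Alb(X)$ which induces $\alpha$
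vanishes on $B$, so $\alpha$ is the pullback of a holomorphic form by $\psi$. In
particular $\psi$ is not constant. Viewed on $X'$, it is constant on $Y$, so it
sends a neighborhood of $Y$ into a coordinate ball. By the maximum principle it
is constant on the compact connected hypersurfaces $\{f=\text{const}\}$ close to
$Y$, and these fill an open set. Thus $\psi$ has rank at most one on an open
set, hence everywhere. Its image is a curve, and its Stein factorization gives
$F$.
\end{proof}

\subsection{Similarities and harmonic maps.}

In this paragraph $\Gamma$ acts on $H$ by similarities, with ratio
$\lambda\neq1$. By Hodge theory, the class $\log\lambda\in H^1(X,\R)$ is
represented by the real part of a closed holomorphic $1$-form $\alpha\neq0$. Let
$f:\tX\to\C$ be a primitive of $\alpha$ and $h=\operatorname{Re}f$, so that
\[
h\circ\gamma=h+\log\lambda(\gamma),\qquad\partial\db h=0 .
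\]
Let $\mathcal A$ be the set of smooth equivariant maps $u:\tX\to H$. It is not
empty: it contains $x\mapsto\sum_\gamma\zeta(\gamma^{-1}x)\,(\gamma\cdot0)$,
where $\zeta$ is a smooth function with compact support whose translates add up
to $1$. It is an affine space over the vector space $\mathcal S$ of smooth maps
$s:\tX\to H$ with $s\circ\gamma=L_\gamma s$. For $u\in\mathcal A$ and
$s\in\mathcal S$, the functions $e^{-2h}|du|^2$, $e^{-2h}|ds|^2$ and
$e^{-2h}|s|^2$ descend to $X$. We write $\|du\|^2$, $\|ds\|^2$ and $\|s\|^2$ for
their integrals over $X$. Call a map $u$ \emph{$h$-harmonic} if
\[
d(e^{-2h}*du)=0 .
\]

\begin{lemma}\label{existence}
The space $\mathcal A$ contains an $h$-harmonic map. The only $h$-harmonic map
in $\mathcal S$ is $0$.
\end{lemma}

\begin{proof}
For $s\in\mathcal S$, consider the Lipschitz function $\phi=e^{-h}|s|$ on $X$.
Since $|d|s||\leq|ds|$ almost everywhere and $dh$ is coclosed,
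\begin{equation}\label{poincare}
\|ds\|^2\geq\int_X|d\phi+\phi\,dh|^2
=\int_X\bigl(|d\phi|^2+\phi^2|dh|^2\bigr)\geq\varepsilon\|s\|^2 .
\end{equation}
Here $\varepsilon$ is the first eigenvalue of the scalar operator
$d^*d+|dh|^2$ on $X$, which is positive because $dh\not\equiv0$. If $s$ is
$h$-harmonic, Stokes' theorem applied to $e^{-2h}\langle s,*ds\rangle$ gives
$\|ds\|=0$, so $s=0$.

Take a sequence $u_j\in\mathcal A$ minimizing $\|du_j\|$. The parallelogram law
gives $\|d(u_i-u_j)\|\to0$. By (\ref{poincare}), $u_j$ converges locally in
$W^{1,2}$ to an equivariant map $u$, and $du$ is orthogonal to $d\mathcal S$. A
smooth map supported in a small ball extends to an element of $\mathcal S$, so
$u$ is weakly $h$-harmonic. Its coordinates $u^\nu$ in an orthonormal basis
$(e_\nu)$ solve one and the same scalar elliptic equation. They are therefore
smooth, and on balls $B'\Subset B$ we have
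$\|u^\nu\|_{C^l(B')}\leq C_l\|u^\nu\|_{L^2(B)}$ with $C_l$ independent of $\nu$.
Squaring and summing shows that $\sum u^\nu e_\nu$ converges locally in every
$C^l$. Thus $u\in\mathcal A$.
\end{proof}

For a smooth map $u$ with values in $H$, put
\[
\sigma(u)=\partial\db u-\partial h\wedge\db u-\partial u\wedge\db h .
\]
The form $*du$ is a constant multiple of $(\db u-\partial u)\wedge\kappa^{n-1}$,
and the $(1,1)$ part of $d(e^{-2h}(\db u-\partial u))$ is $2e^{-2h}\sigma(u)$.
So $u$ is $h$-harmonic if and only if $\sigma(u)\wedge\kappa^{n-1}=0$.

\begin{lemma}\label{bochner}
If $u\in\mathcal A$ is $h$-harmonic, then $\sigma(u)=0$ and
$df\wedge\partial u=0$.
\end{lemma}

\begin{proof}
This is clear if $n=1$, so let $n\geq2$. We omit the sign $\wedge$, and multiply
two vector valued forms by means of the complex bilinear extension of the scalar
product of $H$. Put $a=\partial h=\frac12df$, $b=\partial u$ and
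$m=\partial\db u$. Then $\sigma=m-a\bar b-b\bar a$, and we set $\tau=ab$. We
have
\[
\sigma^2=m^2-2m(a\bar b+b\bar a)-2a\bar ab\bar b,\qquad
\tau\bar\tau=-a\bar ab\bar b .
\]
The form $e^{-2h}b\bar b$ descends to $X$. Using $\partial\bar a=0$ and
$\partial\bar b=m=-\db b$, we get
$\db(e^{-2h}b\bar b)=-e^{-2h}(2\bar ab\bar b+m\bar b)$, and then
\[
\partial\db(e^{-2h}b\bar b)
=-e^{-2h}\bigl(m^2-2m(a\bar b+b\bar a)-4a\bar ab\bar b\bigr)
=-e^{-2h}(\sigma^2+2\tau\bar\tau).
\]
By Stokes' theorem,
\[
\int_Xe^{-2h}(\sigma^2+2\tau\bar\tau)\,\kappa^{n-2}=0 .
\]
Now $\sigma$ is a primitive $(1,1)$-form with $\bar\sigma=-\sigma$, and $\tau$
has type $(2,0)$. By the pointwise Hodge-Riemann relations, applied to each
coordinate, $\sigma^2\kappa^{n-2}$ and $\tau\bar\tau\kappa^{n-2}$ are positive
constant multiples of $|\sigma|^2\kappa^n$ and $|\tau|^2\kappa^n$. Hence
$\sigma=\tau=0$.
\end{proof}

\begin{theorem}\label{fibration}
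Let $\Gamma$ act on $H$ by similarities, with ratio $\lambda\neq1$ and without a
global fixed point. There is a fibration $F:X\to\Sigma$ over a hyperbolic
orbifold such that $\ker F_*$ fixes a point of $H$.
\end{theorem}

\begin{proof}
Let $u\in\mathcal A$ be $h$-harmonic, and let $x$ be a regular point of $f$. Use
$f$ as the first coordinate on a polydisk around $x$. By Lemma~\ref{bochner} and
its complex conjugate, $u$ does not depend on the other coordinates. So
$u=U\circ f$ near $x$, for a smooth map $U$ from a disk $D\ni f(x)$ to $H$.
Write $t_1+it_2$ for the coordinate of $D$. For any smooth $W:D\to H$ we have,
on $f^{-1}(D)$,
\begin{equation}\label{plane}
\sigma(W\circ f)=\tfrac14\,(PW)\circ f\;df\wedge d\bar f,\qquad
P=\frac{\partial^2}{\partial t_1^2}+\frac{\partial^2}{\partial t_2^2}
-2\frac{\partial}{\partial t_1}.
\end{equation}
In particular $PU=0$.

In any holomorphic chart, the Euclidean trace of $\sigma(u)=0$ is an elliptic
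equation with real analytic coefficients. So the coordinates $u^\nu$ of $u$ are
real analytic on $\tX$, and those of $U$ are real analytic on $D$. By analytic
continuation, $u=U\circ f$ on the whole connected component of $f^{-1}(D)$ which
contains $x$. This is a neighborhood of the component of the fiber of $f$
through $x$.

\emph{Some component of a fiber of $f$ has no regular point.} Suppose the
contrary. Then near every point $x\in\tX$, critical or not, $u=U_x\circ f$ with
$PU_x=0$. As $f$ is open, the germ of $U_x$ at $f(x)$ is unique. The local
formulas
\[
s_j=\frac{\partial U_x}{\partial t_j}\circ f\qquad(j=1,2)
\]
therefore define smooth maps $s_j:\tX\to H$. They lie in $\mathcal S$: indeed
$f\circ\gamma=f+c_\gamma$ for a constant $c_\gamma$, so
$U_{\gamma x}(t+c_\gamma)=\gamma\cdot U_x(t)$, and we differentiate this
identity. Since $P$ has constant coefficients, (\ref{plane}) gives
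$\sigma(s_j)=0$. By Lemma~\ref{existence}, $s_1=s_2=0$. Thus $u$ is constant and
its value is fixed by $\Gamma$, a contradiction.

Lemma~\ref{critical} now gives a fibration $F:X\to S$ with $\alpha=F^*\beta$.
Let $Y$ be a smooth fiber over a point where $\beta$ does not vanish, and
$\widetilde Y$ a component of its preimage in $\tX$. It consists of regular
points of $f$, and $f$ is constant on it. Hence $u$ is constant on it. By
Lemma~\ref{pi1} the stabilizer of $\widetilde Y$ is $N=\ker F_*$, so $N$ fixes
the point $u(\widetilde Y)$.

Finally $S$ has positive genus, since $\beta\neq0$. If $\Sigma$ were not
hyperbolic, it would be a torus with no marked point. Then $\Gamma/N=\Z^2$, and
$\Gamma$ would have a fixed point by Lemma~\ref{contraction}.
\end{proof}

\subsection{The Green-Lazarsfeld set of a K\"ahler group.}

\begin{proof}[Proof of the theorem of the introduction]
Each $F_{i*}$ is surjective, so $E^1(\Gamma,K)$ contains
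$F_i^*E^1(\orb(\Sigma_i),K)$. For the converse, apply
Proposition~\ref{generic} to $\Gamma$ and the prime field of $K$. Let $T$ be the
set of characters in $E^1(\Gamma,K)$ of the form $\varphi\circ\xi_\nu$ with
$\xi_\nu(\Gamma)$ finite. They factor through finitely many finite quotients of
$\Gamma$, so $T$ is a finite set of torsion characters. If $p>0$, their values
lie in $\bar{\mathbb F}_p$, and they are exceptional over that field by
Lemma~\ref{ideal}.

Any other $\chi\in E^1(\Gamma,K)$ is $\varphi\circ\xi_\nu$ with
$\xi_\nu(\Gamma)$ infinite. This finitely generated abelian group contains an
element of infinite order, so Lemma~\ref{kronecker} gives an absolute value on
$k_\nu$ with $|\xi_\nu|\neq1$. Let $\rho$ be an affine action of $\Gamma$ on
$k_\nu$ with linear part $\xi_\nu$ and no global fixed point. By
Proposition~\ref{link} and Theorem~\ref{fibration}, $\ker F_{i*}\subset\ker\rho$
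for some $i$. So $\rho$ comes from an affine action of $\orb(\Sigma_i)$ without
a global fixed point. Its linear part $\xi'$ is exceptional, and it has values
in $R_\nu^*$ because $\xi_\nu=\xi'\circ F_{i*}$. The specialization
$\varphi\circ\xi'$ is again exceptional, and $\chi=F_i^*(\varphi\circ\xi')$.
\end{proof}

It remains to make the orbifold terms explicit. For $\Sigma$ of genus $g$, the
group $Q=\orb(\Sigma)$ has generators $a_j,b_j$ ($1\leq j\leq g$) and $c_q$
($m_q>1$), with relations $c_q^{m_q}=1$ and $\prod[a_j,b_j]\prod c_q=1$.

\begin{proposition}\label{orbifold}
Let $\chi:Q\to K^*$ be nontrivial, and let $\ell(\chi)$ be the number of marked
points $q$ such that $\chi(c_q)\neq1$ or $m_q=0$ in $K$. Then
\[
\dim H^1(Q,\chi)=2g-2+\ell(\chi).
\]
Consequently, up to the trivial character, $E^1(Q,K)$ is a finite union of
torsion translates of the torus $(K^*)^{2g}$ of characters which kill all the
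$c_q$.
\end{proposition}

\begin{proof}
For a cocycle $\theta$, the relation $c_q^{m_q}=1$ reads
$(1+\chi(c_q)+\dots+\chi(c_q)^{m_q-1})\,\theta(c_q)=0$. It is vacuous at the
points counted by $\ell(\chi)$, and forces $\theta(c_q)=0$ at the others. The
last relation is a nontrivial condition on the remaining $2g+\ell(\chi)$
unknowns. Indeed, if $\chi(c_q)\neq1$, the unknown $\theta(c_q)$ occurs in it
with a nonzero coefficient. If there is no such $q$, one of the terms
$(1-\chi(b_j))\theta(a_j)+(\chi(a_j)-1)\theta(b_j)$ is a nonzero linear form.
The coboundaries form a line, whence the formula. Finally $\ell(\chi)$ depends
only on the roots of unity $\chi(c_q)$.
\end{proof}

\begin{remark}
In genus one this differs from the computation at the end of the preprint
version of [De1], which finds a finite set when no $m_q$ vanishes in $K$. For a
torus with two points of order $2$, every complex character with
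$\chi(c_1)=\chi(c_2)=-1$ is exceptional. The theorem is not affected.
\end{remark}

\section{Bibliography.}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[Be] A. Beauville, Annulation du $H^1$ pour les fibr\'es en droites plats.
Lecture Notes in Math. 1507, Springer (1992), 1--15.

[BG] R. Bieri, J. R. J. Groves, The geometry of the set of characters induced by
valuations. J. Reine Angew. Math. 347 (1984), 168--195.

[Ca] F. Campana, Ensembles de Green-Lazarsfeld et quotients r\'esolubles des
groupes de K\"ahler. J. Algebraic Geom. 10 (2001), 599--622.

[CKO] F. Catanese, J. Keum, K. Oguiso, Some remarks on the universal cover of an
open $K3$ surface. Math. Ann. 325 (2003), 279--286.

[CT] J. Carlson, D. Toledo, Harmonic mappings of K\"ahler manifolds to locally
symmetric spaces. Publ. Math. IH\'ES 69 (1989), 173--201.

[De1] T. Delzant, Trees, valuations and the Green-Lazarsfeld set. Geom. Funct.
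Anal. 18 (2008), 1236--1250. Preprint version arXiv:math/0702477.

[De2] T. Delzant, L'invariant de Bieri-Neumann-Strebel des groupes fondamentaux
des vari\'et\'es k\"ahl\'eriennes. Math. Ann. 348 (2010), 119--125.

[DP] T. Delzant, P. Py, K\"ahler groups, real hyperbolic spaces and the Cremona
group. Compositio Math. 148 (2012), 153--184.

[GL] M. Green, R. Lazarsfeld, Deformation theory, generic vanishing theorems, and
some conjectures of Enriques, Catanese and Beauville. Invent. Math. 90 (1987),
389--407.

[GS] M. Gromov, R. Schoen, Harmonic maps into singular spaces and $p$-adic
superrigidity for lattices in groups of rank one. Publ. Math. IH\'ES 76 (1992),
165--246.

[Li] Yuan Liu, A Lefschetz alternative for real characters on smooth
quasi-projective varieties. arXiv:2611.11195 (2026).

[LS] Yongqiang Liu, A. Suciu, Twisted homology jump loci, twisted Alexander
polynomials, and $\Sigma$-invariants. arXiv:2605.28595 (2026).

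[NR] T. Napier, M. Ramachandran, Hyperbolic K\"ahler manifolds and proper
holomorphic mappings to Riemann surfaces. Geom. Funct. Anal. 11 (2001),
382--406.

[PR] R. Pink, D. Roessler, A conjecture of Beauville and Catanese revisited.
Math. Ann. 330 (2004), 293--308.

[Py] P. Py, \emph{Lectures on K\"ahler groups}. Princeton University Press, 2025.

[Sa] J. H. Sampson, Applications of harmonic maps to K\"ahler geometry. Contemp.
Math. 49 (1986), 125--134.

[Si1] C. Simpson, Higgs bundles and local systems. Publ. Math. IH\'ES 75 (1992),
5--95.

[Si2] C. Simpson, Subspaces of moduli spaces of rank one local systems. Ann. Sci.
\'Ecole Norm. Sup. 26 (1993), 361--401.

[Si3] C. Simpson, Lefschetz theorems for the integral leaves of a holomorphic
one-form. Compositio Math. 87 (1993), 99--113.

[Siu] Y.-T. Siu, The complex-analyticity of harmonic maps and the strong rigidity
of compact K\"ahler manifolds. Ann. of Math. 112 (1980), 73--111.

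[Ti] J. Tits, Free subgroups in linear groups. J. Algebra 20 (1972), 250--270.

[TV] A. F. Timan, I. A. Vestfrid, Any separable ultrametric space can be
isometrically imbedded in $l_2$. Funkts. Anal. Prilozhen. 17 (1983), 85--86.

\endgroup

\end{document}
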